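\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lbar}{\overline{\Lambda}}

\title{Markovian embedding of fragmenters:\\
a direct proof by marking and sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Winkel proved that the negative exponential $M$ of any pure-jump
subordinator is the mass process of a Markovian path in an exchangeable
binary homogeneous fragmentation process, whose distribution is determined
by that of $M$. Their proof uses bifurcators, a spinal decomposition and the
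convergence of bead splitting processes to continuum random trees. We give a
short proof that needs none of these. Existence follows by marking one block
in Bertoin's Poisson construction. Uniqueness follows from one inequality for
Kingman's paintbox, and it holds under a weaker hypothesis: it is enough
that, for each fixed $t$, some block at time $t$, chosen in any way, has a
mass distributed like $M_t$.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{fragmenter} is a process $M=(M_t,t\ge0)$ such that $-\log M$ is a
subordinator, here without drift or killing. It describes what remains of a
unit mass as pieces break off, and its distribution is specified by the rate
$\Lambda(du)$ at which the current mass is multiplied by a factor
$u\in(0,1)$.

In an exchangeable \emph{homogeneous fragmentation process} (HFP)
$\Pi=(\Pi(t),t\ge0)$, as introduced by Bertoin \cite{Ber01}, the set $\N$ is
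partitioned into blocks that split independently and at rates that do not
depend on their masses. The \emph{mass} of a block $C$ is its asymptotic
frequency $|C|=\lim_n n^{-1}\#(C\cap[n])$, where $[n]=\{1,\ldots,n\}$. The
mass process of the block containing $1$ is called the \emph{canonical
fragmenter} of $\Pi$. Other mass processes are obtained by following other
nested families of blocks. The main result of Pitman and Winkel \cite{PW},
restated as Theorem~\ref{embed} below, says the following about an arbitrary
fragmenter $M$.
\begin{enumerate}
\item There is an exchangeable binary HFP $\Pi$ in which $M$ has a Markovian
embedding.
\item Only one distribution is possible for $\Pi$. It has no erosion, and its
symmetric dislocation measure is $\Lambda+\Lbar$, where $\Lbar$ is the image
of $\Lambda$ under $u\mapsto1-u$.
\item The canonical fragmenter of $\Pi$ is the symmetrisation of $M$.
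\end{enumerate}
In \cite{PW}, point 1 is proved by switching repeatedly from one tagged
particle to another, using a theory of bifurcators. For point 2, the process
$\Pi$ is decomposed along the embedded path, the decomposition is iterated
inside a continuum random tree, and the resulting bead splitting process is
shown to converge to that tree. The authors suggest that an argument without
trees should exist, but do not give one.

Later work has extended these methods. Rembart and Winkel \cite{RW} prove the
convergence of more general bead splitting processes by a recursive
construction. Shi \cite{Shi} uses switching and branching L\'evy processes to
decide when two driving processes generate the same growth-fragmentation, and
the analogue of $\Lambda+\Lbar$ appears in his Lemma~2.1. Bertoin, Curien and
Riera \cite[Section~5.3]{BCR} answer the corresponding question for
self-similar Markov trees by a spinal decomposition. These results concern
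systems built recursively from independent copies of a driving process. To
deduce point 2 from them, one still has to show that the given $\Pi$ can be
rebuilt in that way from the given path.

The proof below does not rebuild $\Pi$. It reads the splitting rates of $\Pi$
from the distribution of $M_t$ for small $t$. Sample $m$ particles at time
$t$. As $\Pi$ is binary, they meet three or more blocks with probability
$o(t)$. They all miss the distinguished block with probability
$\E(1-M_t)^m$, which is a small multiple of $t$ if $m$ is large. Outside
these two events, the sample is partitioned simply into the particles inside
the distinguished block and those outside it, and the distribution of this
partition depends only on that of $M_t$.

Section~\ref{secex} states the theorem and the three classical facts that we
use, and proves points 1 and 3. The construction there is that of Bertoin
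\cite{Ber01,Ber06}, with one block marked. A distinguished block is also
given its own Poisson measure by Bertoin and Rouault \cite[Section~3.3]{BR},
and nonexchangeable splits drive the construction of Pitman, Rizzolo and
Winkel \cite{PRW}. Our marked block loses its particles as in the sampling
scheme of Gnedin and Pitman \cite{GP}. Section~\ref{secun} proves point 2.
Recovering a dislocation measure from small times is a known idea; see
Miermont \cite[Proposition~5]{Mie}, where the blocks are picked by
size-biased sampling. What appears to be new is the comparison
(\ref{key}), which allows the block to be picked arbitrarily. The convergence
of bead splitting processes, a separate theorem of \cite{PW}, is neither used
nor reproved here.

\section{Fragmenters and the construction of an embedding}\label{secex}

\subsection{Fragmenters and symmetrisation}

Let $\Lambda$ be any measure on $(0,1)$ with
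$\int(1-u)\Lambda(du)<\infty$. If $(s,u_s)$ are the points of a Poisson
random measure with intensity $ds\,\Lambda(du)$, then
$M_t=\prod_{s\le t}u_s$ is a strictly positive fragmenter, with
\[
\E(M_t^\rho)=e^{-t\Phi(\rho)},\qquad
\Phi(\rho)=\int_{(0,1)}(1-u^\rho)\Lambda(du),\qquad\rho\ge0.
\]
By the L\'evy--It\^o representation, every fragmenter has this form. Since
$t^{-1}\E(1-M_t^k)\to\Phi(k)$ as $t\downarrow0$, linearity gives
\begin{equation}\label{poly}
\lim_{t\downarrow0}\frac1t\,\E\,g(M_t)=\int g\,d\Lambda
\qquad\mbox{for every polynomial $g$ with $g(1)=0$.}
\end{equation}
We will apply this to $(1-u)^m$ and to
$g_{a,b}(u)=u^a(1-u)^b+u^b(1-u)^a$, for integers $m,a,b\ge1$. Note that
\begin{equation}\label{sym}
\int g_{a,b}\,d\Lambda=\int_{(0,1)}u^a(1-u)^b\,(\Lambda+\Lbar)(du).
\end{equation}
The \emph{symmetrisation} of $M$ \cite[Section~2.2]{PW} is the fragmenter
with measure $\Lambda^*(du)=u\,(\Lambda+\Lbar)(du)$.

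\subsection{Exchangeable partitions and binary fragmentation processes}

An exchangeable HFP is a Markov process in the partitions of $\N$, started
from $\{\N\}$ and with a distribution invariant under finite permutations,
such that $\Pi(t+s)$ arises from $\Pi(t)$ by intersecting each block with an
independent copy of $\Pi(s)$. It is \emph{binary} if each of its splits
produces two blocks. Erosion, the splitting off of singletons, is allowed. We
write $\Pi_n(t)$ for the restriction of $\Pi(t)$ to $[n]$. The processes
$\Pi_n$, $n\ge1$, together determine $\Pi$.

We use the following results of Kingman \cite{Kin} and Bertoin \cite{Ber01};
see \cite[Theorem~2.1 and Sections~3.1--3.2]{Ber06}.
\begin{itemize}
\item[(K)] The blocks of an exchangeable random partition of $\N$ have masses
almost surely (a.s.), say $s_1\ge s_2\ge\cdots$ in ranked order. Given these,
colour the integers independently, each with colour $i$ with probability
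$s_i$, and with a colour of its own with probability $1-\sum_is_i$. The
partition by colours has the same distribution as the original partition.

\item[(B1)] Distributions of exchangeable binary HFPs correspond bijectively
to pairs $(c,\nu)$, where $c\ge0$ is the \emph{erosion coefficient} and the
\emph{symmetric dislocation measure} $\nu$ on $(0,1)$ satisfies
$\nu=\overline\nu$ and $\int u(1-u)\nu(du)<\infty$. For each $n$, the
restriction $\Pi_n$ is the Markov chain started from $\{[n]\}$ in which any
block splits into two specified parts of sizes $a,b\ge1$ at rate
\[
q(a,b)=c\,(1_{\{a=1\}}+1_{\{b=1\}})+\int_{(0,1)}u^a(1-u)^b\,\nu(du),
\]
and which has no other transitions.

\item[(B2)] If $c=0$, the canonical fragmenter has Laplace exponent
$\int_{(0,1)}(1-u^\rho)\,u\,\nu(du)$.
\end{itemize}
The pair $(0,\Lambda+\Lbar)$ is admissible in (B1), because
$\int u(1-u)(\Lambda+\Lbar)(du)\le2\Phi(1)$. By (\ref{sym}), its rates are
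\begin{equation}\label{rates}
q(a,b)=\int g_{a,b}\,d\Lambda,\qquad a,b\ge1.
\end{equation}
Both halves of the proof consist in arriving at (\ref{rates}).

\subsection{Markovian embedding by marking a block}

The following notions and theorem are those of \cite[Section~2.4]{PW}.

\begin{defn}[Markovian embedding]\label{defemb}
A \emph{path} in $\Pi$ is a process $A=(A_t,t\ge0)$ of decreasing sets with
$A_t\in\Pi(t)$ for all $t$. It is \emph{Markovian} if there is a filtration
$(\F_t,t\ge0)$ such that
\begin{itemize}
\item $A$ is adapted and $\Pi$ is a Markov process in this filtration;
\item for each $s\ge0$, given $\F_s$, the process
$((A_t,\Pi(t)\cap A_s),t\ge s)$ is independent of the restriction of
$(\Pi(t),t\ge s)$ to $\N\setminus A_s$.
\end{itemize}
A fragmenter $M$ has a \emph{Markovian embedding} in $\Pi$ if $\Pi$ can be
realised together with a Markovian path $A$ for which $(|A_t|,t\ge0)$ is
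distributed like $M$.
\end{defn}

\begin{teo}[Pitman and Winkel]\label{embed}
Let $M$ be a fragmenter with Laplace exponent
$\Phi(\rho)=\int_{(0,1)}(1-u^\rho)\Lambda(du)$. There is an exchangeable
binary HFP $\Pi$, unique in distribution, in which $M$ has a Markovian
embedding. It has $c=0$ and $\nu=\Lambda+\Lbar$, and its canonical fragmenter
is the symmetrisation of $M$.
\end{teo}

\begin{proof}[Proof of the existence part of Theorem~\ref{embed}]
Let $P_u$ be the distribution of a random set $B\subseteq\N$ that contains
each integer independently with probability $u$. Take independent Poisson
random measures $Z_0,Z_1,\ldots$ with intensity
$dt\,\Lambda(du)P_u(dB)$, and let $\F_t$ be generated by their points up to
time $t$. Almost surely, no two points have the same time. Start with a
single block, which is marked, and apply these rules, discarding empty sets.
\begin{itemize}
\item At a point $(t,u,B)$ of $Z_0$, the marked block $C$ splits into
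$C\cap B$, which keeps the mark, and $C\setminus B$, which is unmarked.
\item At a point $(t,u,B)$ of $Z_k$, $k\ge1$, the unmarked block $C$ with
least element $k$, if there is one, splits into unmarked blocks $C\cap B$ and
$C\setminus B$.
\end{itemize}
On $[n]$, only the points of $Z_0,\ldots,Z_n$ with $[n]\not\subseteq B$ can
have an effect. They arrive at the finite rate $(n+1)\Phi(n)$, so the rules
define a finite-state Markov chain in the filtration $(\F_t)$. These chains
are consistent as $n$ varies, since a block that meets $[n]$ has the same
least element as its intersection with $[n]$. They therefore define
partitions $\Pi(t)$ of $\N$ and a decreasing adapted family of marked sets
$A_t$, each of which is either empty or a block of $\Pi(t)$.

\emph{The mass of $A$.} Let $(s,u_s,B_s)$ be the points of $Z_0$, and realise
the fragmenter as $M_t=\prod_{s\le t}u_s$. Then
\[
A_t=\bigcap_{s\le t}B_s=\{i:\sigma_i>t\},\qquad\mbox{where }
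\sigma_i=\inf\{s:i\notin B_s\}.
\]
Given the points $(s,u_s)$, the times $\sigma_i$ are independent, each
exceeding $t$ with probability $M_t$. By the Glivenko--Cantelli theorem,
a.s.\ $|A_t|=M_t$ for all $t\ge0$. In particular $A_t$ is never empty, so $A$
is a path in $\Pi$.

\emph{The distribution of $\Pi$.} Distinct blocks in $[n]$ are driven by
distinct $Z_k$, all with the same intensity. A block $C$ splits into given
parts $C_1,C_2$ of sizes $a,b$ when $C\cap B$ equals $C_1$ or $C_2$. This
happens at rate $\int g_{a,b}\,d\Lambda$, whether or not $C$ is marked. As
the transition rates of the partition do not depend on the mark, $\Pi_n$ is
itself a Markov chain in the filtration $(\F_t)$, with rates (\ref{rates}).
Hence $\Pi$ is Markov in this filtration and, by (B1), it is the exchangeable
binary HFP with $c=0$ and $\nu=\Lambda+\Lbar$. By (B2), its canonical
fragmenter is the symmetrisation of $M$.

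\emph{The path is Markovian.} Condition on $\F_s$, which fixes $\Pi(s)$ and
$A_s$. The evolution inside $A_s$, including that of the mark, is a function
of the points after time $s$ of the $Z_k$ with $k\in\{0\}\cup A_s$. The
evolution outside $A_s$ is a function of the points after time $s$ of the
remaining $Z_k$. These two families are conditionally independent.
\end{proof}

\section{Paintbox sampling and uniqueness}\label{secun}

The next result assumes no adaptedness, and no relation between the blocks
chosen at different times.

\begin{prop}\label{unique}
Let $\Pi$ be an exchangeable binary HFP and $M$ a fragmenter with measure
$\Lambda$. Suppose that for each $t>0$ there is a random variable $X_t$,
distributed like $M_t$, which is a.s.\ the mass of some block of $\Pi(t)$.
Then $\Pi$ has $c=0$ and $\nu=\Lambda+\Lbar$.
\end{prop}

\begin{proof}
Fix $t>0$, let $s_1\ge s_2\ge\cdots$ be the ranked masses of $\Pi(t)$, and
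let $J$ be the least index with $s_J=X_t$. Given $(s_i,i\ge1)$ and $J$,
colour the integers afresh as in (K). Let $\Gamma$ be the partition by
colours, so that $\Gamma$ is distributed like $\Pi(t)$. Let $\Gamma'$ be the
coarser partition that only separates colour $J$ from all other colours.

Fix a partition $\pi$ of $[n]$ into two blocks of sizes $a$ and $b$. The
integers receive colour $J$ conditionally independently with probability
$X_t$, so $\Gamma'$ restricts to $\pi$ with probability $\E\,g_{a,b}(M_t)$.
Now let $m\ge n$. If at most two colours occur in $[m]$, and $J$ is one of
them, then $\Gamma$ and $\Gamma'$ agree on $[m]$, and hence on $[n]$.
Therefore
\begin{equation}\label{key}
\bigl|\PP(\Pi_n(t)=\pi)-\E\,g_{a,b}(M_t)\bigr|
\le\PP\bigl(\Pi_m(t)\mbox{ has at least three blocks}\bigr)+\E(1-M_t)^m.
\end{equation}
Divide by $t$ and let $t\downarrow0$. By (B1), we have
$t^{-1}\PP(\Pi_n(t)=\pi)\to q(a,b)$, while the probability on the right is
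$o(t)$, because the finite chain $\Pi_m$ needs two jumps to reach three
blocks. Applying (\ref{poly}) to the two expectations, we obtain
\[
\Bigl|q(a,b)-\int g_{a,b}\,d\Lambda\Bigr|\le\int_{(0,1)}(1-u)^m\Lambda(du).
\]
As $m\to\infty$, the right-hand side tends to $0$ by dominated convergence.
So $\Pi$ has the rates (\ref{rates}), and (B1) gives
$(c,\nu)=(0,\Lambda+\Lbar)$.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{embed}]
If a path $A$ embeds $M$ in an exchangeable binary HFP $\Pi$, then
Proposition~\ref{unique} applies with $X_t=|A_t|$.
\end{proof}

This completes the proof of points 1--3 of the Introduction. It also shows
that the conditions in Definition~\ref{defemb} do not restrict which
fragmenters can be embedded in a given process.

\begin{cor}
For a fragmenter $M$ with measure $\Lambda$ and an exchangeable binary HFP
$\Pi$, the following are equivalent:
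\begin{enumerate}
\item[\rm(i)] $M$ has a Markovian embedding in $\Pi$;
\item[\rm(ii)] $M$ is distributed like the mass process of some path in
$\Pi$, possibly one that depends on the future of $\Pi$;
\item[\rm(iii)] $\Pi$ has $c=0$ and $\nu=\Lambda+\Lbar$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). Proposition~\ref{unique} shows that (ii) implies
(iii), and the existence part of Theorem~\ref{embed} that (iii) implies (i).
\end{proof}

\begin{ex}
The term in (\ref{key}) that involves three blocks is where binary splitting
matters. Consider the HFP in which each block splits at rate $1$ into three
parts of equal mass. Its canonical fragmenter has $\Lambda=\delta_{1/3}$. By
Theorem~\ref{embed}, the same fragmenter is embedded in the binary HFP with
$\nu=\delta_{1/3}+\delta_{2/3}$. So uniqueness fails among all exchangeable
HFPs.
\end{ex}

\end{document}
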